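\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\la{\lambda}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\sA{\mathsf{A}}
\def\sR{\mathsf{R}}
\def\sq{\mathsf{q}}
\def\sw{\mathsf{w}}
\def\su{\mathsf{u}}
\def\sm{\mathsf{m}}
\def\st{\mathsf{t}}
\def\sy{\mathsf{y}}
\def\ba{\mathbf{a}}
\def\bc{\mathbf{c}}
\def\fs{\mathfrak{s}}
\def\fc{\mathfrak{c}}
\def\fS{\mathfrak{S}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
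\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\Wext{\widetilde{W}}
\def\Hext{\widetilde{H}}
\def\What{\widehat{W}}
\def\Hhat{\widehat{H}}
\def\rev{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}

\title{A Cauchy identity and Lusztig's asymptotic algebra for $\tilde{\sA}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chapelier-Laget, Guilhot, Little and Parkinson describing Lusztig's asymptotic algebra in affine type~$\sA$ by Schur functions. The proof rests on a Cauchy identity obtained by counting sublattices. It uses neither the Plancherel Theorem nor the classification of cells.
\end{abstract}

\tableofcontents

\section*{Introduction}

Lusztig's \textit{asymptotic algebra}~$\cJ$ is obtained from a Hecke algebra by keeping only the leading coefficients in products of Kazhdan-Lusztig basis elements~\cite{Lus:87}. It has a basis $(\st_w)$ indexed by the group, and one direct summand for each two-sided cell. Since the Kazhdan-Lusztig basis $(C_w)$ is seldom known explicitly, these summands have to be computed indirectly.

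For affine Weyl groups Lusztig predicted the answer in~\cite{Lus:89}. In type $\sA$ the prediction, proved by Xi~\cite{Xi:02}, is that each summand is a matrix algebra over a representation ring. Kim and Pylyavskyy~\cite{KP} later approached this result through the affine matrix ball construction. In general type a modified statement was established geometrically by Bezrukavnikov and Ostrik~\cite{BO:04}, and Xie~\cite{Xie} has recently made the data in their description explicit.

This paper concerns the refinement of Xi's theorem found by Chapelier-Laget, Guilhot, Little and Parkinson~\cite{CGLP}. Let $\la$ be a partition of $n+1$ with transpose $\la'$, let $\sw_{\la'}$ be the longest element of the Young subgroup $W_{\la'}$, and let $\Ga_\la$ be its right cell in the extended affine Weyl group. Attached to $\la$ are an induced representation $\pi_\la$, a set $P^{(\la)}_+$ of dominant weights, and for each $\ga\in P^{(\la)}_+$ an explicit group element $\sm_\ga$ and a Schur function $\fs_\ga(\zeta_\la)$. Their main result \cite[Theorem~7.4]{CGLP} states that:
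\begin{compactitem}
\item the set $\Ga_\la\cap\Ga_\la^{-1}$ consists of the elements $\sm_\ga$;
\item we have $\pi_\la(C_{\sm_\ga})=\fs_\ga(\zeta_\la)\pi_\la(C_{\sw_{\la'}})$, and the leading matrix of $\sm_\ga$ is $\fs_\ga(\zeta_\la)$ times a fixed matrix unit;
\item the map $\st_{\sm_\ga}\mapsto\fs_\ga(\zeta_\la)$ identifies $\cJ_{\Ga_\la\cap\Ga_\la^{-1}}$ with a ring of symmetric functions.
\end{compactitem}

Our purpose is to give a simpler proof of all three statements (see Theorem~\ref{thm:main}). The proof in~\cite{CGLP} bounds the degrees in $\pi_\la$ using the classification of two-sided cells, their partial order, and a theorem of Tanisaki and Xi. It then obtains symmetry from intertwining operators, orthonormality from the explicit Plancherel formula, and the labelling by $\ga$ from a long computation of lengths. Parkinson's adaptation of the method to a cell of type $\tilde{\mathsf{B}}_n$ also rests on the Plancherel formula~\cite{Par}, while the related type $\sA$ calculation in~\cite{Dim} starts from Xi's theorem. None of these ingredients is needed here. We use only standard facts on Hecke algebras, lattices and Schur functions, and Lusztig's properties P4, P8, P12 and P13 enter in the last step alone.

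The model for the argument is the lowest two-sided cell. There the standard basis of the spherical Hecke algebra acts by Hall-Littlewood polynomials \cite[Chapter~V]{Mac}. These reduce to Schur functions at $\sq^{-1}=0$, and bar invariance then determines the action of the Kazhdan-Lusztig basis (see \cite{Kato,Lus:83}). For general $\la$, each $W_{\la'}$-double coset $D$ gives a Laurent polynomial $g_D(z_1,\ldots,z_r)$, with one variable for each part of~$\la$. We do not compute the $g_D$ individually. Instead we show that a weighted sum of the products $g_D(z)g_D(z')$ factorises over pairs of parts of $\la$. The weights tend to~$1$ as the parameter $q$ tends to infinity, and the factorisation becomes
$$
\lim_{q\to\infty}\ \sum_{D\text{ positive}}g_D(z)g_D(z')=\prod_{\la_i=\la_j}\frac{1}{1-z_iz_j'}.
$$
The left hand side is a sum of squares and the right hand side is the Cauchy kernel. This forces every $g_D$ to have a limit, equal to zero or to a Schur function up to sign. Thus boundedness, symmetry and orthonormality all come from one identity. The factorisation gives bar invariance as well.

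Several ideas are borrowed. The product and pairing in Section~\ref{sec:cauchy} are those of the Ringel-Hall algebra of a cyclic quiver (see Green~\cite{Green}), whose action on periodic flags appears in Varagnolo and Vasserot~\cite{VV}, and the count in Proposition~\ref{prop:hall}(1) is a variant of Riedtmann's~\cite{Rie}. Recognising Schur functions by almost orthonormality is the method of Beck, Chari and Pressley~\cite{BCP} and of Beck and Nakajima~\cite{BN} for quantum affine algebras. It is also the method of~\cite{CGLP,Par}, and our argument fixing the sign (Proposition~\ref{prop:path}) is adapted from \cite[Proposition~7.3]{CGLP}. Everything we need from the works named in this paragraph is proved below.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and lists the facts that we quote. In Section~\ref{sec:rep} we describe $\pi_\la$ by words, define the $g_D$, and find one positive coefficient. Section~\ref{sec:lattices} proves the Cauchy identity, and Section~\ref{sec:asymptotic} deduces the main theorem and gives an example.

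\section{Background and notation}\label{sec:prelim}

In this section we recall the Hecke algebra and its cells, and define the objects occurring in the main theorem. We mostly work with $\mathsf{GL}_N$, where $N=n+1$, and pass to the setting of~\cite{CGLP} by a central quotient at the end.

\subsection{Affine permutations and the Hecke algebra}

For $N\geq 1$ let $\What$ be the group of bijections $w:\ZZ\to\ZZ$ with $w(p+N)=w(p)+N$. Then $\What=W_{\mathrm{aff}}\rtimes\langle\sigma\rangle$, where $\sigma(p)=p+1$ and $W_{\mathrm{aff}}$ is generated by the periodic transpositions $s_p=(p,p+1)$ (and is trivial if $N=1$). The \textit{size} of $w$ is $|w|=\frac1N\sum_{p=1}^N(w(p)-p)$, so that $w\in W_{\mathrm{aff}}\sigma^{|w|}$. The length $\ell(w)$ is the number of \textit{inversions}, that is, pairs $p<p'$ with $w(p)>w(p')$. Pairs of integers are always counted modulo simultaneous translation by~$N$.

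For $\ga\in\ZZ^N=\bigoplus\ZZ e_p$ define $t_\ga\in\What$ by $t_\ga(p)=p+N\ga_p$ for $1\leq p\leq N$. Then $\What=\ZZ^N\rtimes\fS_N$. The extended affine Weyl group of type $\tilde{\sA}_{N-1}$ is
$$
\Wext=\What/\langle\sigma^N\rangle=P\rtimes\fS_N,\quad\text{where}\quad P=\ZZ^N/\ZZ(1,\ldots,1).
$$

Let $\Hhat$ and $\Hext$ be the Hecke algebras of $\What$ and $\Wext$ over $\sR=\ZZ[\sq,\sq^{-1}]$. They have bases $(T_w)$ with $T_xT_y=T_{xy}$ when lengths add, and $T_p=T_{s_p}$ satisfies $T_p-T_p^{-1}=\sq-\sq^{-1}$. The Bernstein elements satisfy $X^{\ga}X^{\ga'}=X^{\ga+\ga'}$, with $X^\ga=T_{t_\ga}$ for weakly decreasing $\ga$. The elements $X_{t_\ga u}=X^\ga T_{u^{-1}}^{-1}$ with $u\in\fS_N$ form a basis, and $X_{w\sigma}=X_wT_\sigma$ (see~\cite{Goe}).

\subsection{Kazhdan-Lusztig theory}

The bar involution is given by $\overline{\sq}=\sq^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$, and $C_w$ is the unique bar invariant element of $T_w+\sum_{y<w}\sq^{-1}\ZZ[\sq^{-1}]T_y$. The quotient map $\Hhat\to\Hext$ respects these bases.

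In $\Hext$ write $C_xC_y=\sum_wh_{x,y,w}C_w$. The preorders $\leq_R$ and $\leq_L$ are generated by the relations $w\leq_Rx$ and $w\leq_Ly$ for $h_{x,y,w}\neq0$, and the classes of the associated equivalences $\sim_R$ and $\sim_L$ are the right and left cells. Let $\ba(w)=\max_{x,y}\deg h_{x,y,w}$. The coefficient of $\st_w$ in the product $\st_x\st_y\in\cJ$ is by definition the coefficient of $\sq^{\ba(w)}$ in $h_{x,y,w}$.

We quote the following from \cite[Chapters~8 and 13--15]{Lus:03}. Here $\sw$ denotes the longest element of a standard parabolic subgroup of $\fS_N$.
\begin{compactenum}
\item[(K1)] For a simple reflection $s$, the $C_w$ with $sw<w$ form a basis of $\{h\mid T_sh=\sq h\}$. Hence left descent sets are constant on right cells. The same holds with the sides exchanged.
\item[(K2)] If $x\sim_R\sw$ then $\ba(x)=\ell(\sw)$ and $h_{x,x^{-1},\sw}\neq0$ (P4, P12 and P13).
\item[(K3)] If $\st_w$ occurs in $\st_x\st_y$ then $w\sim_Rx$ and $w\sim_Ly$ (P8).
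\end{compactenum}

\subsection{Blocks, colours and double cosets}

Fix an integer $m\geq1$. By a \textit{composition} we mean a sequence $\la=(\la_1,\ldots,\la_r)$ with $1\leq\la_i\leq m$, and $N$ denotes its sum. The main theorem concerns a partition (for which we may take $m=\la_1$), but its proof also uses the reverse of that partition and its individual parts.

Put $\la_{<i}=\sum_{k<i}\la_k$ and $\la_{>i}=\sum_{k>i}\la_k$. The \textit{rows} are the sets $R_i=\{\la_{<i}+1,\ldots,\la_{<i}+\la_i\}$. Let $W_\la\leq\fS_N$ be the subgroup preserving every row, and let ${^\la}W$ be the set of $u\in\fS_N$ such that $u^{-1}$ is increasing on every row.

For $1\leq j\leq m$ let $\la_j'=\#\{i\mid\la_i\geq j\}$. Cut $\ZZ$ into consecutive, possibly empty, intervals $B_j$ ($j\in\ZZ$), called \textit{blocks}, such that $B_1$ starts at $1$, $\#B_j=\la'_j$ for $1\leq j\leq m$, and $B_{j+m}=B_j+N$. Write $\beta(p)=j$ if $p\in B_j$. The subgroup preserving every block is $W_{\la'}$. Let $\sw_{\la'}$ be its longest element, let $\ba_\la=\ell(\sw_{\la'})$, and let
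$$
C=C_{\sw_{\la'}}=\sum_{x\in W_{\la'}}\sq^{\ell(x)-\ba_\la}T_x=\sum_{x\in W_{\la'}}\sq^{\ba_\la-\ell(x)}X_x.
$$

A \textit{word} is an $N$-periodic map $c:\ZZ\to\{1,\ldots,r\}$, $p\mapsto c_p$, taking the value $i$ exactly $\la_i$ times per period. We call $c_p$ the \textit{colour} of $p$. The group $\What$ acts on words on the right by composition. Let $c^0$ be the word which, along $B_j$ for $1\leq j\leq m$, lists the $i$ with $\la_i\geq j$ in increasing order. Words correspond bijectively to elements $u\in{^\la}W$ by the rule $u(p)\in R_{c_p}$. The element corresponding to $c^0$ is denoted $\su_\la$. It is the column reading of the tableau with rows $R_1,\ldots,R_r$.

The letter $D$ always denotes a double coset in $W_{\la'}\backslash\What/W_{\la'}$. It is determined by the numbers $\#(w(B_j)\cap B_{j'})$, for any $w\in D$. Let $\sm_D$ be its longest element, and put
$$
|D|=|\sm_D|,\qquad\ell(D)=\ell(\sm_D)-\ba_\la,\qquad T_D=\sum_{y\in D}\sq^{\ell(y)-\ell(\sm_D)}T_y\in C\Hhat\cap\Hhat C.
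$$
We call $D$ \textit{positive} if $\beta(w(p))\geq\beta(p)$ for all $p\in\ZZ$, for one (equivalently, every) $w\in D$.

Let $\cS$ be the set of $h\in\Hhat$ with $T_sh=hT_s=\sq h$ for all simple reflections $s\in W_{\la'}$. It is closed under multiplication and has basis $(T_D)$. By (K1) it also has basis $(C_{\sm_D})$, and
\begin{align}\label{eq:triangular}
C_{\sm_D}\in T_D+\sum_{D'}\sq^{-1}\ZZ[\sq^{-1}]\,T_{D'}.
\end{align}

\subsection{The elements $\sm_\ga$ and Schur functions}\label{sec:schur}

In this subsection $\la$ is a partition. Let $G_\la$ be the group of permutations of $\{1,\ldots,r\}$ preserving $i\mapsto\la_i$. Call $a\in\ZZ^r$ \textit{dominant} if $a_i\geq a_{i'}$ whenever $i<i'$ and $\la_i=\la_{i'}$, and put $|a|=\sum a_i$.

\begin{defn}
For $a\in\ZZ^r$ let $w_a\in\What$ move each integer of colour $i$ in $c^0$ forward by $a_i$ places among the integers of that colour. Let $D_a=W_{\la'}w_aW_{\la'}$ and $\sm_a=\sm_{D_a}$.
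\end{defn}

Note that $\sm_0=\sw_{\la'}$, $|D_a|=|a|$ and $D_{a+\la}=D_a\sigma^N$, and that $D_a$ is positive if $a\in\ZZ_{\geq0}^r$.

For dominant $a$ let $\fs_a(z)\in\ZZ[z^{\pm1}]=\ZZ[z_1^{\pm1},\ldots,z_r^{\pm1}]$ be the product, over the distinct parts $l$ of $\la$, of the Schur function with highest weight $(a_i)_{\la_i=l}$ in the variables $(z_i)_{\la_i=l}$. These are the irreducible characters of a product of general linear groups, and we use the following classical facts (see \cite[Chapter~I]{Mac}). They form a basis of $\ZZ[z^{\pm1}]^{G_\la}$. Each $\fs_a$ has nonnegative coefficients and lexicographically largest term $z^a$, and $\fs_{a+\la}=z^\la\fs_a$. We have $\fs_a(z^{-1})=\fs_{a^*}(z)$ for some dominant $a^*$, and $\fs_0=1$ occurs in $\fs_a\fs_{a^*}$. Finally,
\begin{align}\label{eq:classical}
\sum_{a\in\ZZ_{\geq0}^r\text{ dominant}}\fs_a(z)\fs_a(z')=\prod_{\substack{1\leq i,j\leq r\\ \la_i=\la_j}}\frac1{1-z_iz'_j}.
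\end{align}

We now match this notation with that of~\cite{CGLP}. There $P^{(\la)}$ is the set of $\ga\in P$ with $\ga_p-\ga_{p'}\in\{0,1\}$ whenever $p<p'$ lie in one row. So the coordinates of $\ga$ along $R_i$ are $b_i+1$, repeated $k_i$ times with $0\leq k_i<\la_i$, followed by $b_i$. Taking the row sums $a_i=b_i\la_i+k_i$ identifies $P^{(\la)}$ with $\ZZ^r/\ZZ\la$, and $P^{(\la)}_+$ consists of the classes of dominant $a$.

The element $\sm_\ga\in\Wext$ is defined to be the longest element of $W_{\la'}\su_\la^{-1}\tau_\ga\su_\la W_{\la'}$. Here $\tau_\ga=t_\ga\sy_\ga$, and $\sy_\ga$ is the longest element of the stabiliser of $\ga$ in $W_\la$ times the longest element of $W_\la$. Thus $\sy_\ga$ rotates $R_i$ forward by $k_i$ places, and $\tau_\ga$ moves the ordered set $R_i+N\ZZ$ forward by $a_i$ places. Since $\su_\la$ maps the integers of colour $i$ increasingly onto $R_i+N\ZZ$, we have $\su_\la^{-1}\tau_\ga\su_\la=w_a$ in $\Wext$. Hence $\sm_\ga$ is the image of $\sm_a$.

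Likewise $\ZZ[\zeta_\la]=\ZZ[z^{\pm1}]/(z^\la-1)$, and $\fs_\ga(\zeta_\la)$ is the image of $\fs_a(z)$. The span of the $z^a$ with $0\leq|a|<N$ maps bijectively and $G_\la$-equivariantly onto $\ZZ[\zeta_\la]$. Therefore the $\fs_\ga(\zeta_\la)$ with $\ga\in P^{(\la)}_+$ form a basis of $\ZZ[\zeta_\la]^{G_\la}$.

\section{The representation $\pi_\la$}\label{sec:rep}

In this section we show that $\cS$ acts in $\pi_\la$ by scalar multiples of one matrix, and we examine the scalar attached to $D_a$.

\subsection{The action on words}

Let $\la$ be a composition, and let $\cL_\la\subseteq\Hhat$ be generated by the $X^\ga$ and the $T_y$ with $y\in W_\la$. It acts on a free $\sR[z^{\pm1}]$-module with one generator $\xi$ by
$$
\xi\cdot T_y=(-\sq)^{-\ell(y)}\xi\quad\text{and}\quad\xi\cdot X^{e_p}=(-\sq)^{2j-\la_i-1}z_i\,\xi\quad\text{for }p=\la_{<i}+j\in R_i.
$$
Let $(\pi_\la,M_\la)$ be the induced right $\Hhat$-module. It has $\sR[z^{\pm1}]$-basis $\{\xi\otimes X_u\mid u\in{^\la}W\}$, and all matrices are taken in this basis. Setting $z^\la=1$ gives the representation of $\Hext$, and the basis, used in~\cite{CGLP}. Write $[c]=\xi\otimes X_u$ if $c$ is the word corresponding to $u$.

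The next lemma is the action on alcoves from \cite{GLP,Lus:97}, written in terms of words.

\begin{lemma}\label{lem:words}
We have $[c]T_\sigma=z_{c_1}[c\sigma]$, and for $1\leq p<N$,
\begin{align}\label{eq:action}
[c]T_p=\begin{cases}
[cs_p]+(\sq-\sq^{-1})[c]&\text{if $c_p<c_{p+1}$}\\
[cs_p]&\text{if $c_p>c_{p+1}$}\\
-\sq^{-1}[c]&\text{if $c_p=c_{p+1}$.}
\end{cases}
\end{align}
In particular $T_{\sigma^N}$ acts by $z^\la$.
\end{lemma}

\begin{proof}
Let $u$ correspond to $c$. We have $X_{us_p}=X_uT_p^{-1}$ if $u(p)<u(p+1)$, and $X_{us_p}=X_uT_p$ otherwise. Also $X_{yu}=X_yX_u$ for $y\in W_\la$. If $c_p\neq c_{p+1}$ then $us_p\in{^\la}W$, which gives the first two cases. If $c_p=c_{p+1}$ then $u(p+1)=u(p)+1$, so $us_p=s_{u(p)}u$ and $X_uT_p=T_{u(p)}X_u$, which gives the third.

Let $i=c_1$, so that $u(1)$ is the first element of $R_i$. Then $u\sigma=t_{e_{u(1)}}yu'$, where $u'$ corresponds to $c\sigma$ and $y$ rotates $R_i$ by one place. Since $\ell(y)=\la_i-1$ we obtain
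$[c]T_\sigma=\xi\otimes X^{e_{u(1)}}X_yX_{u'}=(-\sq)^{1-\la_i}z_i(-\sq)^{\la_i-1}[c\sigma]$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition~3.1]{CGLP}}]\label{lem:rankone}
We have $[c]C=0$ unless $c\in c^0W_{\la'}$, and
$$
[c^0x]C=\sq^{-\ell(x)}[c^0]C=\sum_{y\in W_{\la'}}\sq^{\ba_\la-\ell(x)-\ell(y)}[c^0y]\quad\text{for $x\in W_{\la'}$}.
$$
For each $h\in\cS$ there is a unique $g(h)\in\sR[z^{\pm1}]$ with $\pi_\la(h)=g(h)\pi_\la(C)$.
\end{lemma}

\begin{proof}
If $s_p\in W_{\la'}$ then $T_pC=\sq C$. By~(\ref{eq:action}) it follows that $[c]C=\sq^{-1}[cs_p]C$ if $c_p>c_{p+1}$, and $[c]C=0$ if $c_p=c_{p+1}$. Sorting each block, we see that $[c]C=0$ if a colour is repeated within a block. If no colour is repeated then $B_1$ contains all $r$ colours, so $B_2$ contains exactly the colours $i$ with $\la_i\geq2$, and so on. Thus $c\in c^0W_{\la'}$. Sorting also gives the first displayed equality, and the second holds because $[c^0]X_y=[c^0y]$ for $y\in W_{\la'}$.

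Let $h\in\cS$. Since $h\in\Hhat C$ we have $[c^0]h=g(h)[c^0]C$ for a unique scalar $g(h)$. Since $h\in C\Hhat$, a relation $[c]C=\varepsilon[c^0]C$ implies $[c]h=\varepsilon[c^0]h$. Hence $[c]h=g(h)[c]C$ for all~$c$.
\end{proof}

\begin{defn}
Let $g_D=g(T_D)$. By Lemma~\ref{lem:words} it is homogeneous of degree $|D|$ in~$z$, and $g_{D\sigma^N}=z^\la g_D$.
\end{defn}

The composition $\la^\rev=(\la_r,\ldots,\la_1)$ has the same blocks as $\la$. Let $g^\rev:\cS\to\sR[z^{\pm1}]$ be the map $g$ for $\la^\rev$, in the variables $z^\rev=(z_r,\ldots,z_1)$. Extend the bar involution to $\sR[z^{\pm1}]$ by fixing each $z_i$.

\begin{lemma}\label{lem:reverse}
We have $\overline{g(\overline h)}=g^\rev(h)$ for all $h\in\cS$.
\end{lemma}

\begin{proof}
The map $h\mapsto\overline{\pi_\la(\overline h)}$ is a matrix representation of $\Hhat$. Since $\overline{T_p}=T_p-(\sq-\sq^{-1})$, it is given by the formulae of Lemma~\ref{lem:words} with $<$ and $>$ exchanged. After renaming colour $i$ as $r+1-i$ it is therefore $\pi_{\la^\rev}$ in the variables $z^\rev$. Now use $\overline C=C$.
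\end{proof}

\subsection{Maximal length double coset representatives}

In this subsection $\la$ is a partition, and colours refer to $c^0$. Part (1) of the next lemma is the first half of \cite[Theorem~6.4]{CGLP}, with a direct proof. We will not need a formula for $\ell(w_a)$.

\begin{lemma}\label{lem:length}
We have the following.
\begin{compactenum}[$(1)$]
\item $\ell(\sm_a)=\ell(w_a)+\ba_\la$ for all $a\in\ZZ^r$.
\item The double cosets $D_a$, with $a$ dominant, are distinct.
\end{compactenum}
\end{lemma}

\begin{proof}
The blocks containing colour $i$ are indexed by $I_i=\{1,\ldots,\la_i\}+m\ZZ$. The element $w=w_a$ induces the increasing bijection $\alpha_i$ of $I_i$ that moves forward by $a_i$ places.

(1) Call a pair $p<p'$ \textit{tied} for $y\in D_a$ if $\beta(p)=\beta(p')$ or $\beta(y(p))=\beta(y(p'))$. The number of tied pairs and the number of untied inversions do not depend on $y\in D_a$. For $y=\sm_a$ every tied pair is an inversion. Hence $\ell(\sm_a)-\ell(w)$ is the number of tied non-inversions of $w$.

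The two members of such a pair have different colours, say $i<i'$ in some order, and then $I_{i'}\subseteq I_i$. Recall that colours increase along each block. The non-inversions with these colours that lie in one block $B_j$ correspond to the $j\in I_{i'}$ with
$$
\alpha_i(j)\leq\alpha_{i'}(j).
$$
The remaining tied non-inversions are mapped by $w$ into one block $B_{j'}$, and correspond to the $j'\in I_{i'}$ with $\alpha_i^{-1}(j')<\alpha_{i'}^{-1}(j')$. On writing $j'=\alpha_{i'}(j)$ this condition becomes
$$
\alpha_{i'}(j)<\alpha_i(j).
$$
The two conditions are complementary, so each $j\in I_{i'}$ modulo $m$ contributes exactly one pair. The total is $\sum_{i<i'}\la_{i'}=\sum_j\binom{\la'_j}{2}=\ba_\la$.

(2) For $1\leq j\leq m$ the double coset determines the multiset of the $\beta(w(p))$ with $p\in B_j$, which is $\{\alpha_i(j)\mid\la_i\geq j\}$. If the $a_i$ with $\la_i>j$ are known then we obtain the multiset $\{\alpha_i(j)\mid\la_i=j\}$, and hence the multiset $\{a_i\mid\la_i=j\}$. So downward induction on $j$ recovers a dominant~$a$.
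\end{proof}

\begin{prop}\label{prop:path}
The coefficient of $z^a$ in $g_{D_a}$ lies in $\ZZ_{>0}+\sq^{-1}\ZZ[\sq^{-1}]$.
\end{prop}

\begin{proof}
Encode the $\sR$-basis vector $z^b[c]$ of $M_\la$ by a bijection $\bc:\ZZ\to\{1,\ldots,r\}\times\ZZ$, sending $p$ to its colour $c_p$ together with a label. The integers of colour $i$ are labelled consecutively, and the first positive one has label $b_i+1$. By Lemma~\ref{lem:words}, $T_\sigma$ sends $\bc$ to $\bc\sigma$, and~(\ref{eq:action}) holds with $\bc$ and $\bc s_p$ in place of $[c]$ and $[cs_p]$. Conjugating by $T_\sigma$ shows that in this form it holds for all $p\in\ZZ$. If $\bc^0$ encodes $[c^0]$ then $\bc^0w_a$ encodes $z^a[c^0]$. So by Lemma~\ref{lem:rankone} the required coefficient is $\sq^{-\ba_\la}$ times the coefficient of $\bc^0w_a$ in
$$
\sum_{y\in D_a}\sq^{\ell(y)-\ell(\sm_a)}\,\bc^0\,T_y.
$$

For each $y$ choose an expression in $\sigma^{\pm1}$ and $\ell(y)$ simple reflections, and expand $\bc^0T_y$. In each term every simple reflection is either \textit{performed}, with factor $1$, or \textit{skipped}, with factor $\sq-\sq^{-1}$ or $-\sq^{-1}$. If the term ends at $\bc^0w_a$ then the letters that are not skipped have product $w_a$, since $\bc^0$ is injective. Hence at most $\ell(y)-\ell(w_a)\leq\ba_\la$ letters are skipped. So each contribution either has degree less than $\ba_\la$ or equals $(\sq-\sq^{-1})^{\ba_\la}$, and it suffices to find one of the second kind.

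One can climb from $w_a$ to $\sm_a$ by left and right multiplications by simple reflections of $W_{\la'}$, each increasing the length. By Lemma~\ref{lem:length}(1) we may therefore choose the expression for $\sm_a$ to be a reduced expression for $w_a$ with $\ba_\la$ such letters added at its two ends. Perform the letters of $w_a$. This is allowed, because a reduced expression only exchanges pairs that end up inverted, and $w_a$ preserves the order within each colour. Skip the added letters. At each of them the underlying word is $c^0$, which increases along blocks, so each gives the factor $\sq-\sq^{-1}$.
\end{proof}

\section{Lattices and the Cauchy identity}\label{sec:lattices}

In this section we express $g_D$ as a weighted count of sublattices and deduce the Cauchy identity. Here $\la$ is any composition. We specialise $\sq$ to a real number $q>1$ such that $q^2$ is a prime power. Limits as $q\to\infty$ are taken through such values, coefficient by coefficient.

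\subsection{Chains of lattices}

Let $\cO=\FF_{q^2}[[\varpi]]$ and let $V$ be an $N$-dimensional vector space over its fraction field. A \textit{chain} in $V$ is a sequence $L=(L_p)_{p\in\ZZ}$ of $\cO$-lattices with $L_p\supsetneq L_{p+1}$ and $L_{p+N}=\varpi L_p$. For $N\geq2$, the \textit{$p$-panel} of $L$ consists of the $q^2+1$ chains that agree with $L$ at all indices not congruent to $p+1$ modulo $N$. They correspond to the lines in the plane $L_p/L_{p+2}$.

We recall three standard facts (see \cite{IM} and \cite[\S6.9]{AB}).
\begin{compactenum}
\item[(B1)] For chains $L,L'$ there is a unique $w=\pos(L,L')\in\What$ with the following property. For some basis $v_1,\ldots,v_N$ of $V$, extended by $v_{p+N}=\varpi v_p$, we have $L_p=\sum_{k\geq p}\cO v_k$ and $L'_p=\sum_{k\geq p}\cO v_{w(k)}$ for all $p$.
\item[(B2)] As $L'$ runs over a $p$-panel, $\pos(L,L')$ takes one value $x$ once and the value $xs_p$ exactly $q^2$ times, where $\ell(xs_p)=\ell(x)+1$.
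\item[(B3)] The formula $L\cdot T_w=q^{-\ell(w)}\sum_{\pos(L,L')=w}L'$ defines a right action of $\Hhat$ on the real vector space with basis the chains.
\end{compactenum}

Fix a decomposition $V=V^1\oplus\cdots\oplus V^r$ with $\dim V^i=\la_i$, and a base chain in each $V^i$. For a lattice $A\subseteq V$ let $\gr_iA$ be the projection to $V^i$ of $A\cap(V^1\oplus\cdots\oplus V^i)$. If $A'\subseteq A$ is a sublattice then these intersections induce a filtration of $A/A'$ with successive quotients $\gr_iA/\gr_iA'$.

In particular, for a chain $L$ and $p\in\ZZ$ there is exactly one $i$ with $\gr_iL_p\neq\gr_iL_{p+1}$. Calling it $c_p$ defines a word $c=c(L)$. Deleting repetitions from $(\gr_iL_p)_p$ gives a chain $L^i$ in $V^i$, which we index so that $L^i_1=\gr_iL_1$. Let $x_i=\pos(\text{base chain},L^i)$, an affine permutation of period $\la_i$, and put
$$
\phi(L)=\prod_{i=1}^r(-q^2)^{-\ell(x_i)}\big(q^{\la_{<i}-\la_{>i}}z_i\big)^{|x_i|}\quad\text{and}\quad\rho(L)=q^{\inv(c)}\phi(L)\,[c],
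$$
where $\inv(c)=\#\{1\leq p<p'\leq N\mid c_p>c_{p'}\}$. The following lemma is a concrete form of parabolic induction from Steinberg representations (cf.~\cite{Bor}).

\begin{lemma}\label{lem:rho}
The linear extension of $\rho$ is a homomorphism of $\Hhat$-modules to $M_\la\otimes_\sR\RR$.
\end{lemma}

\begin{proof}
It is enough to compare with Lemma~\ref{lem:words}, since $T_\sigma^{\pm1}$ and $T_1,\ldots,T_{N-1}$ generate $\Hhat$. Let $i=c_1$. Passing from $L$ to $L\cdot T_\sigma=(L_{p+1})_p$ replaces $c$ by $c\sigma$ and $x_i$ by $x_i\sigma$, and leaves the other $x_k$ unchanged. Since $\inv(c\sigma)=\inv(c)+\la_{>i}-\la_{<i}$ we get $\rho(L\cdot T_\sigma)=\rho(L)T_\sigma$.

For $1\leq p<N$, the element $L\cdot T_p$ is $q^{-1}$ times the sum of the other chains in the $p$-panel of~$L$. Suppose that $c_p=c_{p+1}=i$. Then $L_p/L_{p+2}\cong\gr_iL_p/\gr_iL_{p+2}$. So as $L$ runs over its panel, $L^i$ runs over a panel in $V^i$, while $c$ and the other $L^k$ stay fixed. By (B2) the sum of $\rho$ over the panel is zero, and hence $\rho(L\cdot T_p)=-q^{-1}\rho(L)$.

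Suppose that $c_p\neq c_{p+1}$. Then every $L^k$, and hence $\phi$, is constant on the panel. The filtration of $L_p/L_{p+2}$ contains exactly one line. The chain given by this line has a word $c^-$ with $c^-_p>c^-_{p+1}$, and the other $q^2$ chains have word $c^+=c^-s_p$. Up to a common factor, $\rho$ sends the former to $q[c^-]$ and each of the latter to $[c^+]$. The identities to be checked are thus
$$
q[c^-]T_p=q^{-1}q^2[c^+]\quad\text{and}\quad[c^+]T_p=q^{-1}\big(q[c^-]+(q^2-1)[c^+]\big),
$$
and both hold by~(\ref{eq:action}).
\end{proof}

\subsection{Sublattices and finite modules}

Let $\Lambda$ be the ring of $m\times m$ matrices over $\cO$ that are upper triangular modulo $\varpi$, with diagonal matrix units $\epsilon_1,\ldots,\epsilon_m$. A \textit{$\Lambda$-lattice} in $V$ is a $\Lambda$-module $Y=Y_1\oplus\cdots\oplus Y_m$, where $Y_1\supseteq\cdots\supseteq Y_m\supseteq Y_{m+1}=\varpi Y_1$ are lattices in $V$. Its \textit{type} is $(\dim Y_j/Y_{j+1})_{1\leq j\leq m}$, with dimensions taken over $\FF_{q^2}$. Let $\cY$ be the set of $\Lambda$-lattices of type $\la'$. Each $Y\in\cY$ is isomorphic to $\bigoplus_j(\Lambda\epsilon_j)^{\la'_j}$, and so is projective. The submodules of $\Lambda\epsilon_j$ are totally ordered. We write $U(j,l)$ for its quotient of length $l$, reading $j$ modulo~$m$.

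A finite $\Lambda$-module $U$ is \textit{balanced} of \textit{size} $|U|=k$ if $\dim\epsilon_jU=k$ for all $j$. There are finitely many of each size, up to isomorphism. If $Y\in\cY$ then a submodule $Y'$ of finite index lies in $\cY$ if and only if $Y/Y'$ is balanced, and
\begin{align}\label{eq:hom}
\#\Hom(Y,U)=q^{2N|U|}\quad\text{for balanced $U$}.
\end{align}

A chain $L$ \textit{refines} $Y\in\cY$ if $Y_j=L_{1+\la'_1+\cdots+\la'_{j-1}}$ for $1\leq j\leq m$. The chains refining $Y$ are then the $L'$ with $\pos(L,L')\in W_{\la'}$, and their sum is $q^{\ba_\la}L\cdot C$. Choosing refinements of $Y,Y'\in\cY$ thus defines a double coset $\pos(Y,Y')$.

\begin{lemma}\label{lem:quotient}
Let $\pos(Y,Y')=D$ and $w\in D$. Then $Y'\subseteq Y$ if and only if $D$ is positive. In this case $Y/Y'$ has size $|D|$ and is isomorphic to
$$
U_D=\bigoplus_{p=1}^NU\big(\beta(w(p)),\,\beta(w(p))-\beta(p)\big).
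$$
The isomorphism class of $U_D$ determines $D$. In particular there are finitely many positive double cosets of each size.
\end{lemma}

\begin{proof}
The statement does not depend on the choice of $w\in D$. By (B1) we may assume that $Y_j$ is spanned by the $v_p$ with $\beta(p)\geq j$, and $Y'_j$ by the $v_{w(p)}$ with $\beta(p)\geq j$. This gives the criterion for inclusion, and then $\dim Y_1/Y'_1=\#\{p\leq0\mid w(p)\geq1\}=|w|$. The line through $v_{w(p)}$ contributes the $p$th summand of $U_D$. By the Krull-Schmidt Theorem, $U_D$ determines $\#(w(B_j)\cap B_{j'})$ for $j<j'$. These numbers vanish for $j>j'$ and their sum over all $j'$ is $\#B_j$, so they are all determined.
\end{proof}

Let $L$ refine $Y\in\cY$. Then $\gr_iY=\bigoplus_j\gr_iY_j$ is a $\Lambda$-lattice in $V^i$, and its type records how often colour $i$ occurs in each block of $c(L)$. Thus $c(L)\in c^0W_{\la'}$ if and only if each $\gr_iY$ has type $(\la_i)'=(1^{\la_i},0^{m-\la_i})$. In that case $L^i$ is the unique chain refining $\gr_iY$, and we put $\Phi_\la(Y)=\phi(L)$. Otherwise we put $\Phi_\la(Y)=0$.

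\begin{prop}\label{prop:eigen}
For all $Y\in\cY$ and all $D$ we have
$$
\sum_{\pos(Y,Y')=D}\Phi_\la(Y')=q^{\ell(D)}g_D\,\Phi_\la(Y).
$$
\end{prop}

\begin{proof}
Let $L$ refine $Y$. Since $\inv(c^0x)=\inv(c^0)+\ell(x)$ for $x\in W_{\la'}$, Lemma~\ref{lem:rankone} gives $\rho(L)C=\Phi_\la(Y)\,q^{\inv(c^0)}[c^0]C$. By (B3) we have $L\cdot T_D=q^{-\ell(D)}\sum L'\cdot C$, where the sum contains one refinement $L'$ of each $Y'$ with $\pos(Y,Y')=D$. Apply $\rho$, and use $\rho(L)T_D=g_D\,\rho(L)C$.
\end{proof}

Let $Z^i$ be the $\Lambda$-lattice of type $(\la_i)'$ in $V^i$ that is refined by the base chain. Then $Z=Z^1\oplus\cdots\oplus Z^r$ lies in $\cY$, and $\Phi_\la(Z)=1$.

\begin{defn}
For a balanced module $U$ let
$$
\Theta_\la^z(U)=q^{-N|U|}\sum_{f:Z\twoheadrightarrow U}\Phi_\la(\ker f),
$$
where $f$ runs over the surjective homomorphisms. This is a homogeneous element of $\RR[z]$ of degree $|U|$.
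\end{defn}

Each possible kernel arises from $\#\Aut U$ surjections. So by Lemma~\ref{lem:quotient} and Proposition~\ref{prop:eigen} the function $\Theta^z_\la$ is supported on the modules $U_D$ with $D$ positive, and
\begin{align}\label{eq:theta}
\Theta^z_\la(U_D)=q^{\ell(D)-N|D|}\,\#\Aut U_D\cdot g_D(z).
\end{align}

\begin{lemma}\label{lem:kappa}
For positive $D$, the number $\kappa_D=q^{2\ell(D)-2N|D|}\,\#\Aut U_D$ tends to $1$ as $q\to\infty$.
\end{lemma}

\begin{proof}
The number $n_D$ of $Y'$ with $\pos(Z,Y')=D$ is $\sum_{y\in D}q^{2\ell(y)}/\sum_{x\in W_{\la'}}q^{2\ell(x)}$, which is asymptotic to $q^{2\ell(D)}$. The number of surjections $Z\to U_D$ is $n_D\,\#\Aut U_D$. By~(\ref{eq:hom}) it remains to see that the proportion of homomorphisms $Z\to U_D$ that are surjective tends to~$1$. Surjectivity can be tested modulo radicals. There a random homomorphism becomes a uniformly random $m$-tuple of matrices over $\FF_{q^2}$, of sizes $k_j\times\la'_j$ with $k_j\leq\la_j'$ independent of~$q$. Such matrices have full rank with probability tending to~$1$.
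\end{proof}

\subsection{The Cauchy identity}\label{sec:cauchy}

Consider functions $F$ on isomorphism classes of balanced modules such that $F(U)$ is a homogeneous real polynomial of degree $|U|$ in some variables. Define an associative product, and a symmetric pairing with values in formal power series, by
$$
(F*G)(U)=\sum_{U'\subseteq U\text{ balanced}}F(U')G(U/U')\quad\text{and}\quad\langle F,G\rangle=\sum_U\frac{F(U)G(U)}{\#\Aut U}.
$$
These depend on $m$ and $q$ but not on $\la$, so they allow us to compare different compositions.

\begin{prop}\label{prop:hall}
For every composition $\la$ we have
\begin{compactenum}[$(1)$]
\item $\Theta^z_\la=\Theta^{z_1}_{(\la_1)}*\cdots*\Theta^{z_r}_{(\la_r)}$, and
\item $\langle\Theta^z_\la,F*G\rangle=\langle\Theta^z_\la,F\rangle\langle\Theta^z_\la,G\rangle$ for all $F$ and $G$.
\end{compactenum}
\end{prop}

\begin{proof}
(1) A surjection $f:Z\to U$ determines a filtration $U_i=f(Z^1\oplus\cdots\oplus Z^i)$ of $U$ and surjections $f_i:Z^i\to U_i/U_{i-1}$, and $\gr_i(\ker f)=\ker f_i$. Thus $\Phi_\la(\ker f)=0$ unless each $U_i/U_{i-1}$ is balanced, of size $k_i$ say, and in that case
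$$
\Phi_\la(\ker f)=\prod_iq^{k_i(\la_{<i}-\la_{>i})}\,\Phi_{(\la_i)}(\ker f_i).
$$
Conversely, given such a filtration and such surjections $f_i$, a choice of $f$ is a choice of a lift $Z^i\to U_i$ of each $f_i$. By projectivity and~(\ref{eq:hom}) the number of choices is
$$
\prod_i\#\Hom(Z^i,U_{i-1})=\prod_iq^{2\la_i(k_1+\cdots+k_{i-1})}=\prod_iq^{2k_i\la_{>i}}.
$$
The result follows, because $-N+(\la_{<i}-\la_{>i})+2\la_{>i}=-\la_i$.

(2) By~(\ref{eq:theta}) we have $\langle\Theta^z_\la,F\rangle=\sum_{D\text{ positive}}q^{\ell(D)-N|D|}g_DF(U_D)$. So for each $Y\subseteq Z$ in $\cY$, Proposition~\ref{prop:eigen} gives
$$
\sum_{Y'\subseteq Y}q^{-N|Y/Y'|}F(Y/Y')\,\Phi_\la(Y')=\langle\Theta^z_\la,F\rangle\,\Phi_\la(Y),
$$
where all lattices in the sums belong to $\cY$. Applying this formula to $Z$ and $F*G$ gives
$$
\langle\Theta^z_\la,F*G\rangle=\sum_{Y\subseteq Z}q^{-N|Z/Y|}G(Z/Y)\sum_{Y'\subseteq Y}q^{-N|Y/Y'|}F(Y/Y')\,\Phi_\la(Y').
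$$
Now apply it to the inner sum, and then to the outer sum.
\end{proof}

\begin{thm}\label{thm:cauchy}
For all compositions $\la$ and $\nu$ we have
\begin{align}\label{eq:cauchy}
\langle\Theta^z_\la,\Theta^{z'}_\nu\rangle=\prod_{i,j}\big\langle\Theta^{z_i}_{(\la_i)},\Theta^{z'_j}_{(\nu_j)}\big\rangle.
\end{align}
Moreover,
\begin{align}\label{eq:limit}
\lim_{q\to\infty}\ \sum_{D\textnormal{ positive}}\kappa_D\,g_D(z)g_D(z')=\prod_{\la_i=\la_j}\frac1{1-z_iz'_j}.
\end{align}
\end{thm}

\begin{proof}
Factorise $\Theta^{z'}_\nu$ by Proposition~\ref{prop:hall}(1) and apply Proposition~\ref{prop:hall}(2). This gives $\prod_j\langle\Theta^z_\la,\Theta^{z'_j}_{(\nu_j)}\rangle$. Since the pairing is symmetric we may treat $\Theta^z_\la$ in the same way in each factor, which proves~(\ref{eq:cauchy}).

By~(\ref{eq:theta}) the sum in~(\ref{eq:limit}) is $\langle\Theta^z_\la,\Theta^{z'}_\la\rangle$, so it remains to find the limit of one factor in~(\ref{eq:cauchy}). For a composition $(l)$ with one part, the double cosets are single affine permutations $x$ of period~$l$, and $g_x=(-\sq)^{-\ell(x)}z^{|x|}$ by Lemma~\ref{lem:words}. Hence the coefficient of $(zz')^k$ in $\langle\Theta^z_{(l)},\Theta^{z'}_{(l')}\rangle$ is the finite sum
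$$
\sum_{U_x\cong U_{x'}}(\kappa_x\kappa_{x'})^{1/2}(-q)^{-\ell(x)-\ell(x')},
$$
over positive $x$ and $x'$ of size $k$ and of periods $l$ and $l'$. By Lemma~\ref{lem:kappa} only the term with $\ell(x)=\ell(x')=0$ can survive in the limit, and if present it tends to $1$. In this term $x$ and $x'$ are both the shift $p\mapsto p+k$. For $k>0$, Lemma~\ref{lem:quotient} shows that $U_x$ then has exactly $l$ indecomposable summands and $U_{x'}$ has exactly $l'$, so the term is present if and only if $l=l'$. Thus the factor tends to $1/(1-zz')$ if $l=l'$, and to $1$ otherwise.
\end{proof}

\begin{cor}\label{cor:bar}
We have $g(\overline h)=\overline{g(h)}$ for all $h\in\cS$.
\end{cor}

\begin{proof}
The right hand side of~(\ref{eq:cauchy}) is unchanged when the parts of either composition are permuted together with their variables. Hence $F=\Theta^z_\la-\Theta^{z^\rev}_{\la^\rev}$ satisfies $\langle F,F\rangle=0$. In each degree this is a positive combination of squares of real polynomials, so $F=0$. By~(\ref{eq:theta}), $g(T_D)$ and $g^\rev(T_D)$ agree for every positive $D$ at infinitely many values of $\sq$, and so they are equal. Every double coset becomes positive after multiplication by a power of $\sigma^N$. Therefore $g=g^\rev$, and Lemma~\ref{lem:reverse} applies.
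\end{proof}

\section{Lusztig's asymptotic algebra}\label{sec:asymptotic}

In this section $\la$ is a partition of $N=n+1$, and $\sq$ is again an indeterminate. We first compute $g$ on the Kazhdan-Lusztig basis, and then deduce the main theorem.

\subsection{The action of the Kazhdan-Lusztig basis}

\begin{thm}\label{thm:schur}
If $a$ is dominant then $g(C_{\sm_a})=\fs_a(z)$. If $D$ is not of the form $D_a$ with $a$ dominant then $g(C_{\sm_D})=0$.
\end{thm}

\begin{proof}
Fix $k\geq0$, and let $A$ be the finite set of dominant $a\in\ZZ^r_{\geq0}$ with $|a|=k$. In the following claims $D$ runs over the finitely many positive double cosets of size $k$.
\smallskip

\noindent\textit{Claim 1: Each $g_D$ has coefficients in $\ZZ[\sq^{-1}]$, and the specialisations $g_D^\infty$ at $\sq^{-1}=0$ satisfy}
\begin{align}\label{eq:squares}
\sum_Dg^\infty_D(z)g^\infty_D(z')=\sum_{a\in A}\fs_a(z)\fs_a(z').
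\end{align}

\noindent\textit{Proof of Claim 1.} Write $g_D=\sum_bg_{D,b}z^b$ with $g_{D,b}\in\sR$. Taking the coefficient of $z^bz'^b$ in~(\ref{eq:limit}) shows that $\sum_D\kappa_Dg_{D,b}(q)^2$ converges as $q\to\infty$. Since $\kappa_D\to1$, each $g_{D,b}(q)$ is bounded, and so $g_{D,b}\in\ZZ[\sq^{-1}]$. Now~(\ref{eq:squares}) follows from~(\ref{eq:limit}) and~(\ref{eq:classical}).
\smallskip

\noindent\textit{Claim 2: There is an injection $a\mapsto D(a)$ on $A$ such that $g^\infty_{D(a)}=\pm\fs_a$, and $g_D^\infty=0$ for all $D$ outside its image.}
\smallskip

\noindent\textit{Proof of Claim 2.} Let $\theta$ be a real linear functional vanishing on every $\fs_a$ with $a\in A$. Applying $\theta$ in both sets of variables in~(\ref{eq:squares}) gives $\sum_D\theta(g_D^\infty)^2=0$. Hence $g^\infty_D=\sum_{a\in A}n_{D,a}\fs_a$ for some real numbers $n_{D,a}$. These are integers, because the Schur functions form a $\ZZ$-basis of $\ZZ[z^{\pm1}]^{G_\la}$. Equation~(\ref{eq:squares}) now says that the integer vectors $(n_{D,a})_D$, for $a\in A$, are orthonormal. Up to sign they are therefore distinct coordinate vectors.
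\smallskip

\noindent\textit{Claim 3: We have $D(a)=D_a$ and $g^\infty_{D_a}=\fs_a$ for all $a\in A$.}
\smallskip

\noindent\textit{Proof of Claim 3.} By Proposition~\ref{prop:path} the coefficient of $z^a$ in $g^\infty_{D_a}$ is positive. So $D_a=D(a^\dagger)$ for some $a^\dagger\in A$, the sign in Claim~2 is $+$, and $a^\dagger\geq a$ lexicographically. By Lemma~\ref{lem:length}(2) the map $a\mapsto a^\dagger$ is injective. A permutation of a finite totally ordered set that moves no element downwards is the identity, so $a^\dagger=a$.
\smallskip

Multiplying by powers of $\sigma^N$, we conclude that for every double coset $D$, positive or not, $g_D$ has coefficients in $\ZZ[\sq^{-1}]$. Moreover $g_D^\infty=\fs_a$ if $D=D_a$ with $a$ dominant, and $g_D^\infty=0$ otherwise. By~(\ref{eq:triangular}) the difference $g(C_{\sm_D})-g_D^\infty$ has coefficients in $\sq^{-1}\ZZ[\sq^{-1}]$. It is bar invariant by Corollary~\ref{cor:bar}, and so it is zero.
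\end{proof}

\subsection{The set $\Ga_\la\cap\Ga_\la^{-1}$ and its based ring}

We now set $z^\la=1$, so that $\pi_\la$ is a representation of $\Hext$. Let $\Ga_\la\subseteq\Wext$ be the right cell containing $\sw_{\la'}$, and let $\cJ_{\Ga_\la\cap\Ga_\la^{-1}}$ be the $\ZZ$-span of the $\st_w$ with $w\in\Ga_\la\cap\Ga_\la^{-1}$. The \textit{leading matrix} $\fc_\la(w)$ is the specialisation of $\sq^{-\ba_\la}\pi_\la(C_w)$ at $\sq^{-1}=0$, and $E_{u,v}$ denotes a matrix unit. We can now prove \cite[Theorem~7.4]{CGLP}.

\begin{thm}\label{thm:main}
For every partition $\la$ of $n+1$ the following hold.
\begin{compactenum}[$(1)$]
\item $\Ga_\la\cap\Ga_\la^{-1}=\{\sm_\ga\mid\ga\in P_+^{(\la)}\}$.
\item $\pi_\la(C_{\sm_\ga})=\fs_\ga(\zeta_\la)\pi_\la(C_{\sw_{\la'}})$ and $\fc_\la(\sm_\ga)=\fs_\ga(\zeta_\la)E_{\su_\la,\su_\la}$ for all $\ga\in P^{(\la)}_+$.
\item The assignment $\st_{\sm_\ga}\mapsto\fs_\ga(\zeta_\la)$ extends linearly to an isomorphism of unital rings $\cJ_{\Ga_\la\cap\Ga_\la^{-1}}\to\ZZ[\zeta_\la]^{G_\la}$.
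\end{compactenum}
\end{thm}

\begin{proof}
Let $\cM\subseteq\Wext$ be the set of longest elements of $W_{\la'}$-double cosets. By Theorem~\ref{thm:schur} and Section~\ref{sec:schur}, for $x\in\cM$ we have $\pi_\la(C_x)=f_x\pi_\la(C)$, where $f_x=\fs_\ga(\zeta_\la)$ if $x=\sm_\ga$ with $\ga\in P^{(\la)}_+$, and $f_x=0$ otherwise. In particular these elements $\sm_\ga$ are distinct. By Lemma~\ref{lem:rankone} the matrix $\sq^{-\ba_\la}\pi_\la(C)$ specialises to $E_{\su_\la,\su_\la}$, and (2) follows.

We have $C^2=\eta C$, where $\eta=\sum_{x\in W_{\la'}}\sq^{2\ell(x)-\ba_\la}$ has leading term $\sq^{\ba_\la}$. Let $x,y\in\cM$. By (K1) the product $C_xC_y$ involves only $C_w$ with $w\in\cM$. Apply $\pi_\la$ to this product and read off the $(\su_\la,\su_\la)$-entry, which for $\pi_\la(C)$ is the unit $\sq^{\ba_\la}$. This gives
\begin{align}\label{eq:structure}
\eta\,f_xf_y=\sum_{\ga\in P^{(\la)}_+}h_{x,y,\sm_\ga}\,\fs_\ga(\zeta_\la).
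\end{align}

Since $\fs_\ga$ occurs in $\fs_0\fs_\ga$, and $\fs_0$ occurs in $\fs_\ga\fs_{\ga^*}$, equation~(\ref{eq:structure}) gives $\sm_\ga\sim_R\sm_0=\sw_{\la'}$. Reversing the factors gives $\sm_\ga\sim_L\sw_{\la'}$, and so $\sm_\ga\in\Ga_\la\cap\Ga_\la^{-1}$. Conversely, let $x\in\Ga_\la\cap\Ga_\la^{-1}$. Then $x,x^{-1}\in\cM$ by (K1), and $h_{x,x^{-1},\sm_0}\neq0$ by (K2). So~(\ref{eq:structure}) forces $f_x\neq0$, and hence $x=\sm_\ga$ for some $\ga\in P^{(\la)}_+$. This proves (1).

Let $x,y\in\Ga_\la\cap\Ga_\la^{-1}$. By (K3) and (1) the product $\st_x\st_y$ is a combination of the $\st_{\sm_\ga}$. By (K2) the coefficient of $\st_{\sm_\ga}$ is the coefficient of $\sq^{\ba_\la}$ in $h_{x,y,\sm_\ga}$, and by~(\ref{eq:structure}) this is the coefficient of $\fs_\ga(\zeta_\la)$ in $f_xf_y$. Thus the map in (3) is multiplicative. It takes a basis to a basis and $\st_{\sw_{\la'}}$ to $1$, which completes the proof.
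\end{proof}

\subsection{Final remarks and an example}

Let $\cJ_\la$ be the summand of $\cJ$ for the two-sided cell of $\sw_{\la'}$, and let $N_\la=N!/(\la_1!\cdots\la_r!)$. Xi's reduction \cite[Theorem~2.3.2 and \S8.4]{Xi:02} states that $\cJ_\la\cong\mathrm{Mat}_{N_\la}(\cJ_{\Ga_\la\cap\Ga_\la^{-1}})$. This is a separate result, which we have neither used nor reproved. Combining it with Theorem~\ref{thm:main}, exactly as in \cite[Corollary~7.5]{CGLP}, gives
$$
\cJ_\la\cong\mathrm{Mat}_{N_\la}\big(\ZZ[\zeta_\la]^{G_\la}\big).
$$
The lattice count of Section~\ref{sec:lattices} is particular to type $\sA$, whereas the Plancherel method also applies to cells in other types (see~\cite{Par}).

\begin{example}
Let $\la=(2,1)$ and $m=2$, so that $c^0=(1,2,1)$ and $W_{\la'}=\langle s_1\rangle$. There are three positive double cosets of size $1$. Writing $t=q^{-2}$, they are as follows.
$$
\begin{array}{c|c|c|c|c}
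D&\sm_D&U_D&\kappa_D&g_D\\\hline
D_{(1,0)}&\sigma s_0s_1&U(1,1)\oplus U(2,1)&(1-t)^2&z_1\\
D_{(0,1)}&\sigma s_0s_2s_1&U(1,2)&1-t&z_2-\sq^{-1}z_1\\
D'&\sigma s_0s_1s_0&U(2,2)&1-t&-\sq^{-1}z_1
\end{array}
$$
The last column can be computed either from Lemma~\ref{lem:words} or from Proposition~\ref{prop:hall}(1). These cosets contribute
$$
(1-t)\big((1+t)z_1z_1'+z_2z_2'-q^{-1}(z_1z_2'+z_2z_1')\big)
$$
to the sum in~(\ref{eq:limit}), and this tends to $z_1z_1'+z_2z_2'$. In the first row $C_{\sm_D}=T_D$, and in the other two $C_{\sm_D}=T_D+\sq^{-1}T_{D_{(1,0)}}$. Hence the three values of $g(C_{\sm_D})$ are $z_1$, $z_2$ and $0$, in agreement with Theorem~\ref{thm:schur}.
\end{example}

\end{document}
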